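\documentclass[aps,prd,preprint,floatfix]{revtex4}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{Constraining CP violation in $D$ meson decays with kaons and molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The best limits on complex scalar couplings in the $c\to s\mu\nu$ transition come from the LHC and are about $1.4\times10^{-2}$ of the Fermi interaction. For the operator with a right-handed strange quark, we show that gauge invariance and rare decays tie the coupling to its counterpart in $K^+\to\pi^0\mu^+\nu$, whatever the flavor structure. The transverse muon polarization measured in that decay then gives $|\im\epsilon^{cs}_{S_R}|<1.0\times10^{-3}$ at 95\% C.L., an order of magnitude below the LHC limit, if operators with a right-handed up quark are absent. The transverse polarization that this coupling induces in $D^+\to\bar K^0\mu^+\nu$ is below $2.2\times10^{-3}$. We also estimate the two-loop effect of muon--quark couplings on the electric dipole moment of HfF$^+$. It gives $|\im\epsilon^{cs}_{S_R}|\lesssim2\times10^{-3}$ when scalar up-quark operators are allowed to cancel the kaon signal, and $|\im\epsilon^{cd}_{S_R}|\lesssim6\times10^{-4}$. The limits on operators with a right-handed charm quark are not improved.
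\end{abstract}

\maketitle

\section{Introduction}

No particle beyond the Standard Model (SM) has appeared at the LHC, and precise low energy measurements remain one of the few ways to reach heavier states. Semileptonic $D$ decays are well suited to this purpose, because their form factors are known from lattice QCD at the percent level. Heavy particles enter them through four-fermion non standard interactions (NSI). If the coefficients are complex, the muon acquires a $T$-odd polarization $P_T$ normal to the decay plane.

Barranco, Delepine, Gonzalez Macias and Lopez-Lozano \cite{Barranco} combined leptonic and semileptonic data to bound these coefficients. In the normalization used below, they found imaginary scalar couplings smaller than about $0.1$, and $P_T$ as large as $0.23$. Later fits refined the low energy analysis \cite{Fajfer,Becirevic20,Bolognani}. The strongest limits now come from the high-$p_T$ tail of $pp\to\mu\nu$. At 95\% C.L., Ref.~\cite{Fuentes} obtains
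\begin{equation}\label{lhc}
|\epsilon^{cs}_{S_{L,R}}|<1.4\times10^{-2},\qquad
|\epsilon^{cs}_{T}|<3.1\times10^{-3},\qquad
|\epsilon^{cd}_{S_{L,R}}|<2.3\times10^{-2},
\end{equation}
and Ref.~\cite{Becirevic26} obtains $|\epsilon^{cs}_{S_L}+\epsilon^{cs}_{S_R}|<0.014$. Meanwhile BESIII has reported a $2.3\sigma$ preference for a mostly imaginary scalar coupling, $\im c_S^\mu=\pm(0.077\pm0.011\pm0.009)$ \cite{BES}.

In this work we bound the imaginary parts with observables that are linear in them. Several ingredients are known.
\begin{itemize}
\item Gauge invariance relates different quark transitions \cite{relations}. The closest earlier work is Sec.~7 of Ref.~\cite{Fuentes}, which used this to constrain charm operators with kaon and pion decay rates. Rates are quadratic in an imaginary part, and we will see that they leave it free at the $10^{-2}$ level.
\item The transverse polarization in $K^+\to\pi^0\mu^+\nu$ is a classic probe of scalar $s\to u$ couplings \cite{Leurer,ChangNg}. It has recently been applied to hyperon decay \cite{Salam}.
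\item A muon loop transfers a pseudoscalar coupling from the muon to the electron \cite{Ema}.
\end{itemize}
What is new, to our knowledge, is the resulting limit on CP violation in charm decays, and the use of the last effect to constrain muon--quark contact interactions with molecules.

Section~\ref{s2} derives the relation between the charm and kaon couplings and the polarization formula. Section~\ref{s3} contains the model independent bounds. Section~\ref{s4} applies them to specific models, and Section~\ref{s5} concludes.

\section{Non standard interactions and $T$-odd observables}\label{s2}

\subsection{Effective Lagrangian}

Only amplitudes with a left-handed $\nu_\mu$ interfere with the SM. For these we write
\begin{align}
\mathcal L=-2\sqrt2\,G_FV_{ij}\Big[&(1+\epsilon^{ij}_{V_L})(\bar\mu_L\gamma_\alpha\nu_L)(\bar u_{iL}\gamma^\alpha d_{jL})
+\epsilon^{ij}_{V_R}(\bar\mu_L\gamma_\alpha\nu_L)(\bar u_{iR}\gamma^\alpha d_{jR})\nonumber\\
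&+\epsilon^{ij}_{S_L}(\bar\mu_R\nu_L)(\bar u_{iR}d_{jL})
+\epsilon^{ij}_{S_R}(\bar\mu_R\nu_L)(\bar u_{iL}d_{jR})\nonumber\\
&+\epsilon^{ij}_{T}(\bar\mu_R\sigma_{\alpha\beta}\nu_L)(\bar u_{iR}\sigma^{\alpha\beta}d_{jL})\Big]+\mathrm{H.c.},\label{left}
\end{align}
and define $\epsilon_{S,P}=\epsilon_{S_R}\pm\epsilon_{S_L}$ and $\epsilon_{V,A}=\epsilon_{V_R}\pm\epsilon_{V_L}$. The coefficients of Ref.~\cite{Barranco} are $C^{S,LR}=2\sqrt2\,(V_{cs}\epsilon^{cs}_{S_R})^*$ and $C^{S,RR}=2\sqrt2\,(V_{cs}\epsilon^{cs}_{S_L})^*$. Their limit $|\im C^{S,LR}|<0.29$, obtained assuming lepton universality, reads $|\im\epsilon^{cs}_{S_R}|<0.105$.

Couplings and quark masses are $\overline{\rm MS}$ quantities at 2~GeV. We use $m_u=2.2$~MeV, $m_d=4.7$~MeV, $m_s=93.5$~MeV and $m_c=1.10$~GeV. Unless stated otherwise, inputs are from Refs.~\cite{PDG,FLAG}.

\subsection{Relation between the charm and kaon couplings}

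We assume that the new physics is described by $SU(2)_L\times U(1)_Y$ invariant operators of dimension six. There are two scalar structures \cite{Warsaw},
\begin{equation}\label{smeft}
\mathcal L=-2\sqrt2\,G_F\Big[X_{kj}(\bar\mu_R\,l^a)(\bar q^{\,a}_k\,d_{jR})
+Y_{ik}(\bar\mu_R\,l^a)\,\varepsilon_{ab}\,(\bar u_{iR}\,q^b_k)\Big]+\mathrm{H.c.},
\end{equation}
where $l$ and $q_k$ are the muon and quark doublets. The only tensor structure has the fields of the second term. The matrices $X$ and $Y$ are complex and arbitrary.

Without loss of generality, we define $X$ in the basis $q_k=(V^*_{ik}u_{iL},d_{kL})$ and $Y$ in the basis $q_k=(u_{kL},V_{kj}d_{jL})$. Expanding the doublets gives the charged currents
\begin{equation}\label{match}
V_{ij}\,\epsilon^{ij}_{S_R}=(VX)_{ij},\qquad V_{ij}\,\epsilon^{ij}_{S_L}=(YV)_{ij},
\end{equation}
and the neutral currents
\begin{equation}\label{nc}
\mathcal L_{NC}=-2\sqrt2\,G_F(\bar\mu_R\mu_L)\big[X_{kj}\,\bar d_{kL}d_{jR}-Y_{ik}\,\bar u_{iR}u_{kL}\big]+\mathrm{H.c.}
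\end{equation}
For $j=s$ and $i=u,c$, Eq.~(\ref{match}) reads
\begin{equation}
\epsilon^{is}_{S_R}=X_{ss}+\frac{V_{id}}{V_{is}}X_{ds}+\frac{V_{ib}}{V_{is}}X_{bs}.
\end{equation}
The diagonal entry cancels between the two equations. For unitary $V$ with $\det V=1$ we have $V_{ud}V_{cs}-V_{us}V_{cd}=V_{tb}^*$ and $V_{us}V_{cb}-V_{ub}V_{cs}=V_{td}^*$. Therefore
\begin{equation}\label{sumrule}
\delta\equiv\epsilon^{cs}_{S_R}-\epsilon^{us}_{S_R}=\frac{V_{td}^*X_{bs}-V_{tb}^*X_{ds}}{V_{us}V_{cs}},
\qquad |\delta|\le4.6\,|X_{ds}|+0.04\,|X_{bs}|.
\end{equation}
The charm and kaon couplings can thus differ only through flavor changing neutral currents.

Running does not spoil this relation. Above the weak scale it only redefines the arbitrary matrix $X$. Below that scale, $\epsilon^{cs}_{S_R}$ and $\epsilon^{us}_{S_R}$ have the same QCD and QED anomalous dimensions. The neutral currents have the same QCD running and differ only by percent-level QED effects.

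\subsection{Transverse polarization}

We treat $D^+\to\bar K^0\mu^+\nu$ and $K^+\to\pi^0\mu^+\nu$ together. Let the initial and final mesons have momenta $p,p'$ and masses $M,M'$. Put $q=p-p'$, $\Delta=M^2-M'^2$ and $m=m_\mu$. Up to a common isospin factor,
\begin{gather}
\langle\bar s\gamma^\alpha u_i\rangle=f_+(p+p')^\alpha+f_-q^\alpha,\qquad
\langle\bar s u_i\rangle=H\equiv\frac{\Delta\,f_0}{m_{u_i}-m_s},\nonumber\\
\langle\bar s\sigma^{\alpha\beta}u_i\rangle=-\frac{2if_T}{M+M'}\,(p^\alpha p'^\beta-p^\beta p'^\alpha),
\end{gather}
where $f_0=f_++f_-q^2/\Delta$.

Between $\bar u_\nu P_R$ and $v_\mu$, the Dirac equation gives $\slashed q\to-m$ and $[\slashed p,\slashed q]\to2M(E_\nu-E_\mu)-2m\slashed p$, with energies taken in the rest frame of the initial meson. The amplitude then takes the form familiar from $K_{\mu3}$ decay \cite{Cabibbo}:
\begin{align}
\mathcal M&=-2\sqrt2\,G_FV_{is}^*\;\bar u_\nu P_R(a\slashed p+b)v_\mu,\nonumber\\
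a&=(1+\epsilon_V^*)f_++\frac{4mf_T}{M+M'}\,\epsilon_T^*,\label{ab}\\
b&=\frac m2(1+\epsilon_V^*)(f_+-f_-)+\frac H2\,\epsilon_S^*-\frac{4Mf_T(E_\nu-E_\mu)}{M+M'}\,\epsilon_T^*.\nonumber
\end{align}
For a muon spin $s$ normal to the decay plane, all scalar products of $s$ with the momenta vanish. Only the Levi-Civita term of the trace then depends on $s$:
\begin{gather}
\tfrac12\mathrm{Tr}\big[P_L\slashed p_\nu(a\slashed p+b)(\slashed p_\mu-m)(1+\gamma_5\slashed s)(a^*\slashed p+b^*)\big]
=W\pm2M\,\im(ab^*)\,|\mathbf p_\mu\times\mathbf p_\nu|,\nonumber\\
W=|a|^2M^2(2E_\mu E_\nu-p_\mu\!\cdot p_\nu)+|b|^2\,p_\mu\!\cdot p_\nu-2mME_\nu\,\re(ab^*).
\end{gather}
With a suitable orientation of the normal,
\begin{equation}\label{pt}
P_T=2M\,\im(ab^*)\,|\mathbf p_\mu\times\mathbf p_\nu|/W .
\end{equation}

Let $k=|\mathbf p'|$ and $z=1-m^2/q^2$. Let $\theta$ be the muon angle in the $\mu\nu$ rest frame, measured from the direction of flight of the pair. Then
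\[
M(E_\mu-E_\nu)=zMk\cos\theta+\frac{m^2(\Delta+q^2)}{2q^2}.
\]
To first order in the NSI, Eq.~(\ref{ab}) gives
\begin{gather}
\im(ab^*)=\tfrac12f_+H\,(\im\epsilon_S+\kappa\,\im\epsilon_T),\label{imab}\\
\kappa=\frac{4(m_{u_i}-m_s)}{M+M'}\left[\frac{f_T}{f_0}\,\frac{2Mk}{\Delta}\,z\cos\theta+\frac{f_T}{f_+}\,\frac{m^2}{q^2}\right].\label{kappa}
\end{gather}
The vector couplings and all real parts drop out at this order.

Kaon experiments quote the parameter $\xi$ defined by $b/a=m(1-\xi)/2$. From Eq.~(\ref{imab}),
\begin{equation}\label{xi}
|\im\xi|=\frac{m_K^2-m_\pi^2}{m_\mu(m_s-m_u)}\,\frac{f_0}{f_+}\,\big|\im\epsilon_S^{us}+\kappa\,\im\epsilon^{us}_T\big|.
\end{equation}
The first factor equals $23.4$. This chiral enhancement makes the kaon the more sensitive system.

\section{Model independent bounds}\label{s3}

\subsection{Rare decays}

Define $X_\pm=X_{ds}\pm X_{sd}^*$. The $s\to d$ part of Eq.~(\ref{nc}) is
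\begin{equation}\label{sd}
-\frac{G_F}{\sqrt2}\Big[(\bar ds)\,\bar\mu(X_+-X_-\gamma_5)\mu+(\bar d\gamma_5s)\,\bar\mu(X_--X_+\gamma_5)\mu\Big]+\mathrm{H.c.}
\end{equation}
Let $h=f_Km_K^2/(m_s+m_d)$, and let $\beta$ be the muon velocity in the dimuon frame. The width into $\mu^+\mu^-$ produced by this interaction alone, averaged over $K_S$ and $K_L$, is
\begin{equation}\label{mumu}
\bar\Gamma=\frac{G_F^2h^2m_K\beta}{16\pi}\big(|X_+|^2+\beta^2|X_-|^2\big)
\ge\frac{G_F^2h^2m_K\beta^3}{8\pi}\big(|X_{ds}|^2+|X_{sd}|^2\big).
\end{equation}
No choice of phases, and no choice of $X_{sd}$, can therefore hide $X_{ds}$ from both decays. The same inequality holds for $B_s$ and $D^0$ with the obvious replacements.

To allow for destructive interference with the SM, we require only $\sqrt{\mathcal B_{NSI}}\le\sqrt{\mathcal B_{exp}}+\sqrt{\mathcal B_{SM}}$. We take $\mathcal B_{SM}=5\times10^{-12}$ for $K_S$, at most $10^{-8}$ for $K_L$, and at most $4\times10^{-9}$ for $B_s$. It is negligible for $D^0$. Table~\ref{t1} lists the results, and Eq.~(\ref{sumrule}) gives
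\begin{equation}\label{delta}
|\epsilon^{cs}_{S_R}-\epsilon^{us}_{S_R}|<1.2\times10^{-5}.
\end{equation}

\begin{table}[ht]
\caption{Limits from decays into $\mu^+\mu^-$. The experimental upper limits are at 90\% C.L., and the allowed $\mathcal B_{NSI}$ is rounded up to cover 95\% C.L.}\label{t1}
\begin{tabular}{c|c|c|c|c}
\hline\hline
Meson & $\mathcal B_{exp}$ & $\mathcal B_{NSI}$ & $h$ (GeV$^2$) & Limit\\
\hline
$K_S$ & $<2.1\times10^{-10}$ & $<4\times10^{-10}$ & 0.39 & $|X_{ds}|,|X_{sd}|<2.4\times10^{-6}$\\
$K_L$ & $6.8\times10^{-9}$ & $<4\times10^{-8}$ & 0.39 & (combined with $K_S$)\\
$B_s$ & $3.3\times10^{-9}$ & $<2\times10^{-8}$ & 1.3 & $|X_{bs}|<2\times10^{-5}$\\
$D^0$ & $<3.1\times10^{-9}$ & $<4\times10^{-9}$ & 0.67 & $|Y_{uc}|,|Y_{cu}|<4\times10^{-5}$\\
\hline\hline
\end{tabular}
\end{table}

An unrelated axial-vector $s\to d$ operator could be tuned to cancel $X_+$ in Eq.~(\ref{mumu}). This case can also be bounded. The bilinear $\bar\mu\mu$ creates a ${}^3P_0$ pair, which vector, axial and tensor currents cannot create. The limit $|X_-|<4\times10^{-6}$ from Eq.~(\ref{mumu}) therefore survives. For the same reason, the first term of Eq.~(\ref{sd}) implies
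\begin{equation}
\Gamma(K^+\to\pi^+\mu^+\mu^-)\ge\frac{G_F^2|X_+|^2}{256\pi^3m_K^3}\int dq^2\,|\langle\pi|\bar ds|K\rangle|^2\,q^2\beta^3\,(2m_Kk).
\end{equation}
The matrix element is $\Delta f_0/(m_s-m_d)\ge2.5$~GeV, and the remaining integral is $1.9\times10^{-4}$~GeV$^6$. The branching ratio is thus at least $3.1\,|X_+|^2$, and its measured value $9.2\times10^{-8}$ gives $|X_+|<1.8\times10^{-4}$. The same formula applied to $B\to K\mu^+\mu^-$ gives $|X_{bs}|<10^{-3}$. Since $|X_{ds}|\le(|X_+|+|X_-|)/2$, even with this tuning
\begin{equation}\label{deltatuned}
|\delta|<5\times10^{-4}.
\end{equation}

\subsection{Complex scalar coupling}

We first show why decay rates are not enough. A scalar coupling multiplies the $K\to\mu\nu$ rate by $|1+\chi_K\epsilon^{us}_P|^2$, where $\chi_K=m_K^2/[m_\mu(m_s+m_u)]=24.1$. The measured ratio of electron to muon modes is $2.488(9)\times10^{-5}$, and the SM predicts $2.477(1)\times10^{-5}$ \cite{Rosell}. If nothing else affects this ratio,
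\begin{equation}\label{ring}
|1+\chi_K\epsilon_P^{us}|^2=0.9956\pm0.0036 .
\end{equation}
An exactly imaginary coupling would be limited to $(2\text{--}3)\times10^{-3}$. For a complex coupling, however, Eq.~(\ref{ring}) is a ring of radius $1/\chi_K=0.04$. The $K_{\mu3}$ spectrum limits the real part at the $10^{-3}$ level \cite{GAMC}. This still allows an imaginary part of about $(2\times10^{-3}/\chi_K)^{1/2}\approx10^{-2}$.

The polarization removes this freedom. The KEK-E246 experiment measured \cite{E246}
\begin{equation}
\im\xi=-0.0053\pm0.0071\pm0.0036 .
\end{equation}
Final state interactions contribute less than $10^{-5}$ to $P_T$ \cite{FSI}. Adding $1.96\sigma$ to the modulus of the central value gives $|\im\xi|<0.021$ at 95\% C.L.

The measurement is a weighted average of Eq.~(\ref{xi}) over part of the Dalitz plot. The measured form factors satisfy $0.90<f_0/f_+\le1$ throughout, so the weights are not needed:
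\begin{equation}\label{master}
\big|\im\epsilon^{cs}_{S_R}+\im\epsilon^{us}_{S_L}+\bar\kappa\,\im\epsilon^{us}_T\big|<\frac{0.021}{0.90\times23.4}+|\delta| .
\end{equation}
Here $\bar\kappa$ is an average of $\kappa$. Using $2Mk\le\Delta$ and $f_T/f_0<0.5$ \cite{Baum} in Eq.~(\ref{kappa}) gives $|\bar\kappa|<0.3$.

The couplings $\epsilon^{us}_{S_L}$ and $\epsilon^{us}_T$ come from operators containing $u_R$. These do not enter $c\to s\mu\nu$, and they are set to zero in the limits of Eq.~(\ref{lhc}). Doing the same here, we obtain our main result:
\begin{equation}\label{main}
\boxed{\;|\im\epsilon^{cs}_{S_R}|<1.0\times10^{-3}\qquad(95\%\ \text{C.L.})\;}
\end{equation}
Equivalently, $|\im C^{S,LR}_{sc\mu\nu}|<2.8\times10^{-3}$.

This bound holds for any complex matrix $X$, with all five $c\to s\mu\nu$ couplings present at once. If the tuning of Eq.~(\ref{deltatuned}) is allowed, it becomes $1.5\times10^{-3}$. When Eq.~(\ref{ring}) also applies, Eqs.~(\ref{delta}) and (\ref{main}) give $|\re\epsilon^{cs}_{S_R}|<3\times10^{-4}$, and hence $|\epsilon^{cs}_{S_R}|<1.1\times10^{-3}$.

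Equation~(\ref{main}) is 14 times stronger than Eq.~(\ref{lhc}). The Drell--Yan cross section depends on $|\epsilon_{S_L}|^2+|\epsilon_{S_R}|^2$, so the limit of Ref.~\cite{Becirevic26} corresponds at best to $0.014/\sqrt2$ for one chirality. The gain over that limit is at least about ten.

\subsection{Molecular electric dipole moments}

Equation~(\ref{master}) permits a cancellation between $X_{ss}$ and $Y_{uu}$. To test it we need a second CP-odd observable. The numbers in this subsection are estimates, for a reason explained below, and Eq.~(\ref{main}) does not depend on them.

Keep two quark generations. The CP-odd part of Eq.~(\ref{nc}) that acts coherently on the nucleons $N$ of a nucleus is
\begin{gather}
\mathcal L=\sqrt2\,G_F\,\Sigma\;(\bar\mu i\gamma_5\mu)\,\bar NN,\nonumber\\
\Sigma=g_d\,\im X_{dd}+g_s\,\im X_{ss}-g_u\,\im Y_{uu}-g_c\,\im Y_{cc},\label{Sigma}
\end{gather}
with $g_q=\langle N|\bar qq|N\rangle$. The lower of the lattice averages, $\sigma_{\pi N}\simeq42$~MeV and $\sigma_s\simeq41$~MeV \cite{FLAG}, give $g_u\simeq g_d\simeq6$ and $g_s\simeq0.44$. For charm, $g_c\simeq2m_N/(27m_c)\simeq0.06$ \cite{SVZ}.

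A slowly varying source $\phi\,\bar\mu i\gamma_5\mu$ couples to two photons through the muon triangle. The vertex is $(\alpha/4\pi)(\phi/m_\mu)F_{\alpha\beta}\tilde F^{\alpha\beta}$, up to a sign. For two photons of Euclidean virtuality $Q^2$ it is multiplied by
\begin{equation}
\mathcal F(Q^2)=\int_0^1dx\,\frac{m_\mu^2}{m_\mu^2+x(1-x)Q^2}.
\end{equation}
Attaching both photons to an electron gives the loop of $\pi^0\to e^+e^-$ at zero pion momentum, which is known for an arbitrary form factor \cite{Dorokhov}. It generates $\phi_e\,\bar ei\gamma_5e$ with
\begin{equation}\label{twoloop}
\left|\frac{\phi_e}{\phi}\right|=\frac{\alpha^2}{2\pi^2}\frac{m_e}{m_\mu}\,\mathcal A,\qquad
\mathcal A=\frac54+\frac32\int_{m_e^2}^\infty\frac{dQ^2}{Q^2}\,\mathcal F(Q^2),
\end{equation}
up to terms suppressed by $m_e^2/m_\mu^2$. For $Q_0\ll m_\mu$,
\begin{equation}\label{cut}
\int_{Q_0^2}^\infty\frac{dQ^2}{Q^2}\,\mathcal F=\int_0^1dx\,\ln\Big[1+\frac{m_\mu^2}{x(1-x)Q_0^2}\Big]\simeq\ln\frac{m_\mu^2}{Q_0^2}+2 .
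\end{equation}
Hence $\mathcal A=3\ln(m_\mu/m_e)+17/4=20.2$. The logarithm agrees with Eq.~(16) of Ref.~\cite{Ema}, which was obtained for a long range force. Writing the induced interaction as $(G_F/\sqrt2)\,C_S\,(\bar ei\gamma_5e)\bar NN$, we find
\begin{equation}\label{CS}
|C_S|=\frac{\alpha^2}{\pi^2}\frac{m_e}{m_\mu}\,\mathcal A\,|\Sigma|=2.6\times10^{-8}\,\mathcal A\,|\Sigma| .
\end{equation}

Equation~(\ref{twoloop}) uses a free electron propagator, as do related estimates \cite{Flambaum}. For hafnium $Z\alpha=0.53$, so the Coulomb field distorts the loop at momenta below the inverse nuclear radius, about 30~MeV. We have not computed this correction. To gauge its size we discard that region entirely, and Eq.~(\ref{cut}) with $Q_0=30$~MeV leaves $\mathcal A=6.8$. This is a cautious choice, but it is not a proven lower bound.

The HfF$^+$ experiment is sensitive to $d_e+0.9\times10^{-20}\,C_S\;e\,$cm \cite{Ardu}. It finds $(-1.3\pm2.0\pm0.6)\times10^{-30}\,e\,$cm for this combination \cite{JILA}. In the absence of other CP-odd sources, $|C_S|<6.0\times10^{-10}$ at 95\% C.L., and so
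\begin{equation}\label{Sigmabound}
|\Sigma|\lesssim0.023/\mathcal A .
\end{equation}
Table~\ref{t2} gives the limits for one coupling at a time.

\begin{table}[ht]
\caption{Estimated upper limits from HfF$^+$.}\label{t2}
\begin{tabular}{c|c|c|c|c}
\hline\hline
$\mathcal A$ & $|\Sigma|$ & $|\im X_{dd}|,\ |\im Y_{uu}|$ & $|\im X_{ss}|$ & $|\im Y_{cc}|$\\
\hline
20.2 & $1.1\times10^{-3}$ & $2\times10^{-4}$ & $3\times10^{-3}$ & $2\times10^{-2}$\\
6.8 & $3.4\times10^{-3}$ & $6\times10^{-4}$ & $8\times10^{-3}$ & $6\times10^{-2}$\\
\hline\hline
\end{tabular}
\end{table}

We draw two consequences, using the weaker row. First, Eq.~(\ref{match}) and Table~\ref{t1} give $\epsilon^{cd}_{S_R}=X_{dd}$ up to terms of order $10^{-5}$. For this coupling alone,
\begin{equation}
|\im\epsilon^{cd}_{S_R}|\lesssim6\times10^{-4},
\end{equation}
about 40 times below the direct limit in Eq.~(\ref{lhc}). The LHC also probes $X_{dd}$ through valence quarks, and the gain over that indirect route is much smaller.

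Second, let the scalar operators with $s_R$, $c_R$ and $u_R$ all be present. Since $\epsilon^{us}_{S_L}=Y_{uu}+(V_{cs}/V_{us})Y_{uc}$, Eq.~(\ref{master}) and Table~\ref{t1} give $|\im(X_{ss}+Y_{uu})|<1.2\times10^{-3}$. Equation~(\ref{Sigma}) can be rewritten as
\begin{equation}
(g_u+g_s)\,\im X_{ss}=\Sigma+g_u\,\im(X_{ss}+Y_{uu})+g_c\,\im Y_{cc}.
\end{equation}
With $|Y_{cc}|<1.4\times10^{-2}$ from Eq.~(\ref{lhc}), adding the three limits linearly gives
\begin{equation}\label{withup}
|\im\epsilon^{cs}_{S_R}|\lesssim\frac{3.4+7.2+0.8}{6.44}\times10^{-3}\approx2\times10^{-3}.
\end{equation}
The dependence on $\mathcal A$ is mild: halving it once more gives $2.3\times10^{-3}$.

Two ways of evading both observables remain. One is a tuned $u_R$ tensor coupling. The other is the double tuning $\im X_{dd}\approx\im Y_{uu}\approx-\im X_{ss}$. We do not exclude these here. Both need couplings to valence quarks at least as large as $X_{ss}$.

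\subsection{Transverse polarization in $D$ decay}

We consider the CP-odd part of $P_T$ in $D^+\to\bar K^0\mu^+\nu$, averaged over all events. The phase space element is proportional to $kz\,dq^2\,d\cos\theta$, and $|\mathbf p_\mu\times\mathbf p_\nu|=\frac12kz\sqrt{q^2}\sin\theta$. Integrating Eqs.~(\ref{pt}) and (\ref{imab}) over $\theta$ gives, for the scalar coupling,
\begin{gather}
\langle P_T\rangle=\frac{3\pi}{8}\,\frac{\Delta}{M(m_c-m_s)}\,\frac{I_1}{I_2}\;\im\epsilon^{cs}_S,\qquad
I_1=\int dq^2\,z^2k^2\sqrt{q^2}\,f_+f_0,\nonumber\\
I_2=\int dq^2\,z^2k\left[\Big(1+\frac{m^2}{2q^2}\Big)k^2f_+^2+\frac{3m^2\Delta^2}{8q^2M^2}f_0^2\right].
\end{gather}

Only the shapes of the form factors matter. We approximate the lattice results \cite{HPQCD} by $f_{+,0}=(1-q^2/m_{+,0}^2)^{-1}$, with $m_+^2=3.8$~GeV$^2$ and $m_0^2=7.0$~GeV$^2$. Simpson's rule in $\sqrt{q^2}$ with eight intervals gives $I_1=0.62$~GeV$^5$ and $I_2=0.58$~GeV$^5$. The prefactor is $2.03$.

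For the tensor coupling, the $\cos\theta$ term of Eq.~(\ref{kappa}) integrates to zero. In the other term $f_T<f_+$, and $m^2/q^2$ averages to $0.021$ with the weight of $I_1$. Thus
\begin{equation}\label{ptD}
|\langle P_T\rangle|\le2.2\,\big(|\im\epsilon^{cs}_{S}|+0.04\,|\im\epsilon^{cs}_T|\big).
\end{equation}
Table~\ref{t3} shows the result for $\epsilon^{cs}_{S_R}$. Its first row agrees with the value found in Ref.~\cite{Barranco}.

\begin{table}[ht]
\caption{Upper limits on $|\im\epsilon^{cs}_{S_R}|$ and on the polarization it induces, from Eq.~(\ref{ptD}).}\label{t3}
\begin{tabular}{l|c|c}
\hline\hline
Source & $|\im\epsilon^{cs}_{S_R}|$ & $|\langle P_T\rangle|$\\
\hline
$D$ decays \cite{Barranco} & $0.105$ & $0.23$\\
LHC \cite{Fuentes} & $1.4\times10^{-2}$ & $3.1\times10^{-2}$\\
This work, Eq.~(\ref{main}) & $1.0\times10^{-3}$ & $2.2\times10^{-3}$\\
\quad with tuned rare decays & $1.5\times10^{-3}$ & $3.3\times10^{-3}$\\
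\quad with scalar $u_R$ operators (estimate) & $2\times10^{-3}$ & $4\times10^{-3}$\\
\hline\hline
\end{tabular}
\end{table}

Operators with $c_R$ have no kaon counterpart, and the limit on $Y_{cc}$ in Table~\ref{t2} is weaker than Eq.~(\ref{lhc}). They can still give $|\langle P_T\rangle|\approx0.03$.

Finally, consider the BESIII fit \cite{BES}. It uses $m_c=1.273$~GeV, so in our normalization it prefers $|\im\epsilon_S^{cs}|=0.066\pm0.012$. The $D_s\to\mu\nu$ rate requires $|1-\epsilon_A^{cs}+30.7\,\epsilon^{cs}_P|^2<1.05$, which for real $\epsilon_A^{cs}$ gives $|\im\epsilon^{cs}_P|<0.034$. This rate is blind to the direction $\epsilon_{S_L}=\epsilon_{S_R}$, which Eq.~(\ref{main}) closes:
\begin{equation}
|\im\epsilon^{cs}_S|=|2\,\im\epsilon^{cs}_{S_R}-\im\epsilon^{cs}_P|<0.036 .
\end{equation}
Under our hypotheses, low energy data alone exclude the BESIII central value. This confirms the conclusion of Ref.~\cite{Becirevic26} without assuming that the interaction stays pointlike at TeV energies.

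\section{Model dependent bounds}\label{s4}

\subsection{Two Higgs doublets}

Let $H'$ be the doublet without a vacuum expectation value, with mass $M_H$ and couplings $-\rho_s\,\bar q_2H's_R-\rho_\mu\,\bar lH'\mu_R+\mathrm{H.c.}$ Integrating it out gives $X_{ss}=-\rho_s\rho_\mu^*/(2\sqrt2\,G_FM_H^2)$. If its coupling to $u_R$ is negligible, Eq.~(\ref{main}) is the familiar type of kaon constraint on a charged Higgs boson \cite{Leurer},
\begin{equation}\label{thdm}
|\im(\rho_s\rho_\mu^*)|<3.0\times10^{-3}\,(M_H/300~\mathrm{GeV})^2,
\end{equation}
with $\rho_s$ evaluated at 2~GeV. Equation~(\ref{delta}) shows that the off-diagonal down-type couplings of the Type III model cannot free $D$ decays from this constraint. A polarization above $2.2\times10^{-3}$ requires a coupling of $H'$ to $c_R$.

\subsection{Supersymmetry without $R$ parity}

A slepton doublet $\tilde L_i$ couples like $H'$, with $\lambda'_{i22}$ and $\lambda_{i22}$ in place of $\rho_s$ and $\rho_\mu$. Equation~(\ref{thdm}) therefore applies to $\im(\lambda'_{i22}\lambda^*_{i22})$. The $LLE^c$ and $LQD^c$ superpotentials contain neither $u_R$ nor $c_R$, so $\epsilon_{S_L}=\epsilon_T=0$ at tree level. The hypothesis on $u_R$ operators holds automatically, and the limit $2.2\times10^{-3}$ applies to the total polarization.

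\subsection{Leptoquarks}

The vector leptoquarks $U_1$ and $V_2$ generate $X$ and vector operators at tree level, but neither $Y$ nor the tensor. Their total polarization is again below $2.2\times10^{-3}$, or $3.3\times10^{-3}$ if their contributions to the rare decays are tuned to cancel. The scalar leptoquarks $S_1$ and $R_2$ generate $\epsilon_{S_L}$ and $\epsilon_T$ instead, and for them we do not improve on the LHC.

\section{Conclusions}\label{s5}

Gauge invariance and rare decays force the right-handed scalar couplings of $c\to s\mu\nu$ and $s\to u\mu\nu$ to be nearly equal. The existing search for $T$ violation in $K^+\to\pi^0\mu^+\nu$ is therefore also a search for CP violation in charm decay. In the absence of $u_R$ operators it gives $|\im\epsilon^{cs}_{S_R}|<1.0\times10^{-3}$. This is about a hundred times below the limit of Ref.~\cite{Barranco} and ten to fourteen times below the LHC limits. The polarization induced by this coupling in $D^+\to\bar K^0\mu^+\nu$ is at most $2.2\times10^{-3}$.

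Our estimate of the HfF$^+$ signal extends the bound, weakened by a factor of two, to the case with scalar $u_R$ operators. It also constrains $c\to d\mu\nu$. A calculation of the electron loop in the Coulomb field would turn these estimates into firm limits.

The operators with a right-handed charm quark remain limited by the LHC. Barring cancellations, a polarization at the percent level would single them out. According to Table~\ref{t2}, a tenfold improvement of the molecular experiments would test the scalar one beyond the present collider reach.

\end{document}
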